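\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\PROOF}[1]{\par\noindent\textit{Proof of #1.}\ }
\newcommand{\QED}[1]{\hspace*{\fill}$\square$(#1)\par\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\hX}{\widehat{X}}

\begin{document}

\title{Dehn surgeries between two Seifert surgeries}
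\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Teragaito conjectured that the integral exceptional slopes of a hyperbolic knot in $S^3$ are consecutive. We prove this for the slopes between two small Seifert fibered surgeries, up to one configuration. Let $m<m'$ be nonzero integers, and suppose that the $m$-- and $m'$--surgeries on a hyperbolic knot $K$ are Seifert fibered over $S^2$ with at most three exceptional fibers. Then no integral surgery between them is hyperbolic, unless possibly $m'-m=2$, $K$ is an L--space knot, and the two Euler numbers have opposite signs. With the same proviso, every strongly detected boundary slope between $m$ and $m'$ has the form $m+1/q$ or $m'-1/q$. The proof compares the Culler--Shalen count of complex characters with a count of real characters signed by Reidemeister torsion.
\end{abstract}

\maketitle

\section{Introduction}
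\label{section:intro}

Let $K$ be a knot in $S^3$, and write $K(m)$ for the manifold obtained by $m$--surgery on $K$. We call a nonzero integer $m$ a \textit{small Seifert slope} for $K$ if $K(m)$ is a Seifert fiber space over $S^2$ with at most three exceptional fibers. Lens spaces are included, and fibers of index zero are not allowed. Such a manifold is irreducible and contains no closed incompressible surface \cite[VI.13]{J}. If it is not a lens space, we denote the Euler number of the fibration by $e(K(m))$; this number is nonzero.

Deruelle, Miyazaki and Motegi \cite[Theorem~1.2]{DMM} showed that any three successive integers occur as the slopes of small Seifert fibered surgeries on a single hyperbolic knot. Their examples, which include the twist knots and the $(-2,3,7)$ pretzel knot, lead to a converse question. If a knot has two Seifert surgeries, must the surgeries between them be exceptional? An affirmative answer is part of a conjecture of Teragaito, that the integral exceptional slopes of a hyperbolic knot are consecutive; see Ichihara and Mattman \cite{IM}. The evidence for it comes from classes of knots whose exceptional surgeries have been listed, such as alternating knots, Montesinos knots and the knots in Dunfield's census \cite{Dun, IM}. For a general hyperbolic knot, two exceptional slopes have distance at most $8$ \cite{LM}, and two finite slopes have distance at most $2$ \cite{NZ}. These bounds say nothing about the slopes in between.

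In this paper we answer the question for arbitrary hyperbolic knots, apart from one configuration. Recall that $K$ is an \textit{L--space knot} if some nontrivial surgery on $K$ yields a Heegaard Floer L--space. A boundary slope is \textit{strongly detected} if it arises from an ideal point of a curve of generically irreducible characters at which some peripheral trace has a pole. Theorem~\ref{main} is obtained by combining Theorem~\ref{real} with Propositions~\ref{distance3} and \ref{distance2}.

\begin{theorem}
\label{main}
Let $K$ be a hyperbolic knot in $S^3$ with small Seifert slopes $m$ and $m'$, where $m'-m\ge 2$. If $m'-m=2$, assume at least one of the following: $K$ is not an L--space knot; $K(m)$ or $K(m')$ is a lens space; $m\,e(K(m))$ and $m'e(K(m'))$ have the same sign. Then the following hold.
\begin{enumerate}
\item For every integer $k$ with $m<k<m'$, the manifold $K(k)$ is not hyperbolic.
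\item Every strongly detected boundary slope in the interval $(m,m')$ equals $m+\frac1q$ or $m'-\frac1q$ for some positive integer $q$.
\end{enumerate}
\end{theorem}

No assumption is made on the symmetries or the tunnel number of $K$, or on closed surfaces in its exterior. By geometrization, $K(k)$ in (1) is a Seifert fiber space unless it is toroidal or reducible. Thus, for a knot that is not an L--space knot, two small Seifert surgeries at distance two are the ends of a successive triple as in \cite{DMM}, unless the middle surgery contains an essential sphere or torus.

For slopes of opposite signs no extra assumption is needed.

\begin{corollary}
\label{zero}
If a hyperbolic knot $K$ has small Seifert slopes $m<0<m'$, then every integer in $[m,m']$ is an exceptional slope. In particular, an amphicheiral hyperbolic knot whose $0$--surgery is hyperbolic has no small Seifert slope.
\end{corollary}

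\begin{remark}
\begin{enumerate}
\item One cannot replace ``not hyperbolic'' by ``Seifert fibered''. The figure-eight knot has small Seifert slopes $\pm1$, and its $0$--surgery is a Sol manifold.
\item The slopes in Theorem~\ref{main}(2) do occur. The $(-2,3,7)$ pretzel knot has small Seifert slopes $17$ and $19$, and the strongly detected boundary slope $19-\frac12$.
\item Theorem~\ref{main} falls short of Teragaito's conjecture. It does not treat intervals whose endpoint is $0$, a toroidal slope or a reducing slope. It also leaves open the configuration in Question~\ref{open}.
\end{enumerate}
\end{remark}

The idea of the proof is as follows. The number of $SL_2(\C)$--characters of $K(k)$ is governed by the Culler--Shalen seminorm, so it is essentially a convex function of $k$. The real characters can also be counted with signs. This second count is a linear function of $k$ up to jumps at boundary slopes, and each jump is dominated by the bend of the seminorm at the same slope. At a small Seifert slope all characters are real and have the same sign, so the two counts agree. If they agree at $m$ and $m'$, they must agree in between. This leaves no room for the holonomy character of a hyperbolic structure, which is not real.

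The complex count is due to Culler, Gordon, Luecke and Shalen \cite{CGLS}, and was computed at small Seifert slopes by Ben Abdelghani and Boyer \cite{BB}. Dubois \cite{Du} related the orientation of the $SU(2)$--characters of a knot to Reidemeister torsion, and Freed \cite{Fr} computed the adjoint torsion of Brieskorn spheres. The idea of counting $SU(2)$-- and $SL_2(\R)$--characters together, after resolving the reducible characters, is due to Dunfield and Rasmussen \cite{DR}, who treat elliptic and parabolic meridians. We need all real values of the meridian trace, so we give a variant of their construction in Section~\ref{section:orientation}. In Section~\ref{section:Seifert} we compute the signs at a Seifert surgery. Section~\ref{section:ideal} studies ideal points, and Section~\ref{section:between} compares the two counts.

\section{Preliminaries}
\label{section:prelim}

Let $K$ be a nontrivial knot with exterior $E$ and group $G=\pi_1(E)$. Let $\mu,\lambda$ be a preferred meridian--longitude pair, and put $\gamma_j=\mu^j\lambda$ for $j\in\Z$.

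We denote by $X$ the set of characters of representations $\rho\colon G\to SL_2(\C)$ with non-abelian image. A reducible character belongs to $X$ exactly when the square of an eigenvalue of $\rho(\mu)$ is a root of the Alexander polynomial, and every limit of irreducible characters belongs to $X$ \cite[Section~6]{CCGLS}. Hence $X$ is an affine algebraic set defined over $\R$. It contains only finitely many reducible characters, and $\tr\rho(\mu)\ne\pm2$ at each of them. We write $X(\R)$ for the set of real-valued characters in $X$.

Put $z=\tr\rho(\mu)$ and $x_j=\tr\rho(\gamma_j)$. Since $\mu$ normally generates $G$, the matrix $\rho(\mu)$ is not central. As $\rho(\gamma_j)$ commutes with it, there is a unique number $t_j$ such that
\begin{equation}
\label{deft}
\rho(\gamma_j)=\frac{x_j}{2}I+t_j\Bigl(\rho(\mu)-\frac z2 I\Bigr).
\end{equation}
If $M$ and $u_j=M^ju_0$ are the eigenvalues of $\rho(\mu)$ and $\rho(\gamma_j)$ on a common eigenvector, then $u_j-u_j^{-1}=t_j(M-M^{-1})$. This shows that $t_j$ is a regular function where $z\neq\pm2$, and \eqref{deft} shows that it is regular near each irreducible character. So $t_j$ is regular on $X$. It vanishes exactly where $\rho(\gamma_j)=\pm I$, and we have
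\begin{equation}
\label{identities}
x_j^2-(z^2-4)t_j^2=4,\qquad t_{j-1}+t_{j+1}=zt_j,\qquad t_{j-1}t_{j+1}=t_j^2-1 .
\end{equation}

We recall three results on incompressible surfaces.

\begin{proposition}[{\cite[Sections~1.2, 1.3]{CGLS}}]
\label{CS}
Let $p$ be an ideal point of a curve $C\subset X$. There are a field $F\supset\C(C)$, with a discrete valuation extending a positive multiple of $\ord_p$, and a tautological representation $G\to SL_2(F)$. The resulting action of $G$ on the tree $\mathcal T$ of classes of lattices in $F^2$ has no global fixed vertex, and satisfies the following.
\begin{enumerate}
\item If some peripheral trace has a pole at $p$, then the unique slope whose trace is finite at $p$ is a boundary slope.
\item If $\pi_1(\partial E)$ fixes a vertex, then some closed surface in $E$ is dual to the action.
\item A dual surface is nonempty. It remains dual after a compression, and after the removal of a sphere or a boundary-parallel torus.
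\end{enumerate}
\end{proposition}

Here a surface is \textit{dual} to the action if its lift to the universal cover is the transverse preimage of the midpoints of edges under an equivariant map to $\mathcal T$.

\begin{proposition}[{\cite[Theorem~2.0.3]{CGLS}}]
\label{bdryslope}
Let $r\neq0$ be a boundary slope. Then $K(r)$ is Haken, or $K(r)$ is a connected sum of two lens spaces, or $E$ contains a closed surface which is incompressible in $K(r')$ whenever the distance $\Delta(r,r')$ exceeds $1$.
\end{proposition}

\begin{proposition}[{\cite[Theorem~1]{Wu}, \cite[Theorem~2.4.3]{CGLS}}]
\label{annulus}
Let $S\subset E$ be a closed connected incompressible surface which is not boundary-parallel. Suppose that $S$ compresses in $K(r)$ and in $K(r')$, where $\Delta(r,r')\ge2$. Then an annulus in $E$ joins $S$ to an essential curve $\gamma\subset\partial E$ with $\Delta(\gamma,r)=\Delta(\gamma,r')=1$.
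\end{proposition}

Finally we recall Turaev's sign-refined torsion \cite[Section~3]{Tu}; see \cite{Du} for the adjoint case. Let $Y$ be a finite complex with a representation $\rho\colon\pi_1(Y)\to PSL_2(\C)$, and let $\mathfrak g=\mathfrak{sl}_2(\C)$ carry the adjoint action. Choose bases of $H_*(Y;\mathfrak g)$ and $H_*(Y;\R)$. The torsion of $C_*(Y;\mathfrak g)$, multiplied by the sign of the torsion of $C_*(Y;\R)$ computed with the same ordered and oriented cells, is a simple homotopy invariant $\tau(Y,\rho)\in\C^*$. For an oriented rational homology sphere with $H_*(Y;\mathfrak g)=0$ we use the basis $[\mathrm{pt}],[Y]$ of $H_*(Y;\R)$. If $Y=Y_1\cup_{Y_0}Y_2$, then
\begin{equation}
\label{MV}
\tau(Y,\rho)=\pm\,\frac{\tau(Y_1,\rho)\,\tau(Y_2,\rho)}{\tau(Y_0,\rho)}\;\tau(\mathcal H_{\mathfrak g})\,\sign\tau(\mathcal H_{\R}).
\end{equation}
Here $\mathcal H_{\mathfrak g}$ and $\mathcal H_\R$ are the two Mayer--Vietoris sequences, suitably graded, and the sign $\pm$ depends only on the dimensions of the homology groups. The other signs in the product formula \cite[Lemma~3.4.2]{Tu} depend on the parities of the dimensions of the chain groups. They are the same for $\mathfrak g$ and $\R$, because $\dim\mathfrak g$ is odd, and so they cancel.

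\section{An orientation of the real characters}
\label{section:orientation}

In this section we construct a $1$--cycle on $X(\R)$ as an intersection of oriented manifolds.

Put $K$ in a $g$--bridge position with $g$ even. This gives a Heegaard splitting $E=H\cup_\Sigma W$ of genus $g$, where the handlebody $H$ is the exterior of the upper bridges in the upper ball, and $W$ is a compression body containing $\partial E$. A meridian of one bridge is a non-separating curve in $\Sigma$. We may therefore regard $\mu$ as the first standard generator of $\pi_1(\Sigma)$, and write
\[
\pi_1(H)=\langle\mu\rangle*F_{g-1},\qquad \pi_1(W)=\langle\mu,\lambda\rangle*F_{g-1},
\]
where $F_{g-1}$ is free of rank $g-1$.

For $N=H,W,\Sigma$, let $X^*_N$ be the set of irreducible characters of $\pi_1(N)$ with $\rho(\mu)\ne\pm I$. These are complex manifolds defined over $\R$, of dimensions $3g-3$, $3g-2$ and $6g-6$, respectively. Each carries a nowhere vanishing top degree form $\omega_N$ defined over $\R$, as follows. Fix a real invariant volume form on $SL_2$.

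For $H$, take the product of these forms over the generators and divide by the volume form of the conjugating group. For $\Sigma$, do the same, and divide also by the pull-back of the volume form under the relator map $SL_2^{2g}\to SL_2$. For $W$, proceed as for $H$ with the generators other than $\lambda$, and multiply by $dt_j/x_j$, where $x_j,t_j$ are defined by \eqref{deft}. For fixed $z$, this last form extends to a nowhere vanishing form on the conic $x_j^2-(z^2-4)t_j^2=4$. It equals $(M-M^{-1})^{-1}du_j/u_j$ there when $z\ne\pm2$, so $\omega_W$ does not depend on $j$.

We now add a divisor of reducible points to each $X_N^*$. Let $n$ be the number of generators of $\pi_1(N)$ other than $\mu$ and $\lambda$, so that $n=g-1$ for $H$ and $W$, and $n=2g-1$ for $\Sigma$. Send $\mu$ to $\operatorname{diag}(M,M^{-1})$ with $M\neq\pm1$. If $N=W$, send $\lambda$ to a diagonal matrix. Send the other generators to
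\begin{equation}
\label{chart}
\begin{pmatrix}a_i&b_i\\ s\,c_i&d_i\end{pmatrix},\qquad a_id_i-s\,b_ic_i=1\qquad(1\le i\le n),
\end{equation}
where $s\in\C$ and the vectors $\mathbf b=(b_i)$ and $\mathbf c=(c_i)$ are nonzero. For each $s$, including $s=0$, the quadruples $(a,b,c,d)$ with $ad-sbc=1$ form a group, whose multiplication is read off from these matrices.

For $N=\Sigma$, let $(R_a,R_b,R_c,R_d)$ be the quadruple of the relator. We have $R_a=1$ when $s=0$, so $R'=(R_a-1)/s$ is a regular function of the parameters. We impose the equations
\[
R_b=R_c=R'=0.
\]
Along $s=0$, the equations $R_b=0$ and $R_c=0$ are nontrivial linear conditions on $\mathbf b$ and $\mathbf c$, because $M^2\ne1$. Their solution spaces are $H^1(\Sigma;\C_\chi)$ and $H^1(\Sigma;\C_{\chi^{-1}})$, where $\chi$ is the square of the upper diagonal character. On these spaces $R'$ is the cup product, up to a nonzero factor, and this pairing is nondegenerate by Poincar\'e duality. Hence $dR_b,dR_c,dR',ds$ are independent at every solution with $s=0$.

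Divide the parameter space by the free action $(\mathbf b,\mathbf c,s)\mapsto(v\mathbf b,w\mathbf c,s/vw)$ of $(\C^*)^2$, and by the free involution exchanging the two eigenlines of $\rho(\mu)$. The part $s\ne0$ of the quotient is $X_N^*\cap\{z\ne\pm2\}$. Gluing the quotient to $X^*_N$, we obtain a complex manifold $\tX_N$ defined over $\R$, in which $\tX_N-X_N^*$ is the smooth divisor $s=0$. The map from $\tX_N$ to the character variety is proper over $\{z\ne\pm2\}$. Indeed, it is given by $(\mathbf b,\mathbf c,s)\mapsto s\,\mathbf b\otimes\mathbf c$, the blow-up of the vertex of the cone of matrices of rank at most one.

\begin{lemma}
\label{orders}
Along $s=0$, the forms $\omega_H$ and $\omega_W$ vanish to order $g-2$, and $\omega_\Sigma$ vanishes to order $2g-4$. Hence they orient the real manifolds $\tX_N(\R)$.
\end{lemma}

\PROOF{Lemma~\ref{orders}}
Use the torus action to set one $b_i$ and one $c_i$ equal to $1$. In the product of the volume forms of the matrices \eqref{chart}, the only factor which degenerates at $s=0$ is $\bigwedge_i d(sc_i)$. It is $\pm s^{n-1}ds$ times the product of the remaining $dc_i$. This gives the order $g-2$ for $H$ and $W$. For $\Sigma$ we divide by $d(sR')\wedge dR_b\wedge d(sR_c)$, which equals $s^2\,dR'\wedge dR_b\wedge dR_c$ on the solution set. So the order is $(2g-2)-2$. All three orders are even, and thus the forms do not change sign across the real divisor.
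\QED{Lemma~\ref{orders}}

Since $\pi_1(\Sigma)$ surjects onto $\pi_1(H)$ and $\pi_1(W)$, the manifolds $\tX_H$ and $\tX_W$ are closed submanifolds of $\tX_\Sigma$. Put $Z=\tX_H\cap\tX_W$. Every component of $Z$ has dimension at least $1$. The natural map $Z\to X$ is bijective over the irreducible characters, and its fiber over a reducible character is $\mathbb PH^1(G;\C_\chi)\times\mathbb PH^1(G;\C_{\chi^{-1}})$. It is proper, because $z\ne\pm2$ at the reducible characters in $X$.

\begin{definition}
The oriented intersection of $\tX_H(\R)$ and $\tX_W(\R)$ in $\tX_\Sigma(\R)$ is a class in the first Borel--Moore homology group of $Z(\R)$. Explicitly, one caps the fundamental class of $\tX_W(\R)$ with the Thom class of $\tX_H(\R)$. We denote the image of this class in $X(\R)$ by $\Xi$.
\end{definition}

If $U\subset X$ is a Zariski open set defined over $\R$ with $\dim U\le1$, then $U(\R)$ is a finite graph, possibly with open ends. The class $\Xi$ assigns an integral multiplicity to each oriented edge. At each vertex, the multiplicities of the incident edges, oriented towards that vertex, have sum zero.

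\begin{lemma}
\label{multiplicity}
For each $1$--dimensional component $C$ of $X$ there is an integer $n_C\ge1$ such that the multiplicity of $\Xi$ on every real arc of $C$ has absolute value at most $n_C$. If $\tX_H$ and $\tX_W$ are transverse at a generic point of $C$, then $n_C=1$.
\end{lemma}

\PROOF{Lemma~\ref{multiplicity}}
Let $n_C$ be the complex intersection multiplicity of $\tX_H$ and $\tX_W$ along $C$. At a generic point of a real arc, cut $\tX_W$ by a real hypersurface transverse to $C$. On this slice, local equations of $\tX_H$ form a real analytic map germ with an isolated complex zero. The multiplicity of $\Xi$ is, up to sign, the local degree of this germ, and $n_C$ is the local degree of its complexification. Counting the preimages of a generic small real value gives the inequality.
\QED{Lemma~\ref{multiplicity}}

\section{Characters of a Seifert surgery}
\label{section:Seifert}

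Let $m$ be a small Seifert slope. The zeros of $t_m$ in $X$ come from representations of $\pi_1(K(m))$ into $PSL_2(\C)$ with non-cyclic image. So there are none if $K(m)$ is a lens space. In this section we assume that $Y=K(m)$ has three exceptional fibers, and we show that $\Xi$ passes through all the zeros in the same direction.

\begin{proposition}
\label{crossing}
Every zero $\xi$ of $t_m$ in $X$ is real. Near $\xi$, the set $X$ is a smooth curve $C$ with $n_C=1$, and $t_m$ is a local coordinate on it. On the real arc through $\xi$, the cycle $\Xi$ has multiplicity one in the direction in which
\[
\epsilon\,\sign\bigl(m\,e(K(m))\bigr)\,x_mt_m
\]
increases. Here $\epsilon=\pm1$ depends neither on $\xi$ nor on $m$.
\end{proposition}

Write $Y=(P\times S^1)\cup V_1\cup V_2\cup V_3$ as an oriented manifold, where $P$ is a pair of pants with boundary curves $y_1,y_2,y_3$. Let $f$ be the regular fiber. The solid torus $V_i$ has meridian $p_iy_i+q_if$ with $p_i\ge2$. Its core $\kappa_i$ is oriented so that $f=\kappa_i^{p_i}$ and $y_i=\kappa_i^{-q_i}$ in $\pi_1(V_i)$. We have $e(Y)=-\sum q_i/p_i$.

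Let $\rho\colon G\to SL_2(\C)$ be non-abelian with $\rho(\gamma_m)=\pm I$, and let $\bar\rho\colon\pi_1(Y)\to PSL_2(\C)$ be the induced representation.

\begin{lemma}
\label{triangle}
We have $\bar\rho(f)=1$. Each $\bar\rho(y_i)$ and each $\bar\rho(\kappa_i)$ is nontrivial and of finite order. The character of $\rho$ is real.
\end{lemma}

\PROOF{Lemma~\ref{triangle}}
Let $A\in\rho(G)$ be a lift of $\bar\rho(f)$. Since $f$ is central, $\delta\mapsto[A,\rho(\delta)]$ is a homomorphism $G\to\{\pm I\}$. Suppose that it is nontrivial. Then $\rho(\mu)$ anticommutes with $A$, so $A^2=\rho(\mu)^2=-I$. The subgroup of index two in $G$ maps into the centralizer of $A$, which is abelian. Its image in $PSL_2(\C)$ is therefore a quotient of the first homology group of the double branched cover of $K$, and has odd order. But this image contains $\bar\rho(f)$, which has order two. This is a contradiction. So $A$ centralizes a non-abelian group, and $A=\pm I$.

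It follows that $\bar\rho(\kappa_i)$ and $\bar\rho(y_i)$ have finite order. They are nontrivial, since otherwise the image of $\bar\rho$ would be cyclic. The group $\pm\rho(G)$ is generated by $-I$ and lifts $A_1,A_2$ of $\bar\rho(y_1),\bar\rho(y_2)$. All its traces are integral polynomials in $\tr A_1$, $\tr A_2$ and $\tr A_1A_2$, and these three numbers are real.
\QED{Lemma~\ref{triangle}}

\begin{lemma}
\label{torsion}
We have $H_*(Y;\mathfrak g)=0$. The number $\tau(Y,\bar\rho)\,e(Y)$ is real, and its sign depends neither on $Y$ nor on $\rho$.
\end{lemma}

\PROOF{Lemma~\ref{torsion}}
Let $v_i\in\mathfrak g$ span the line fixed by $\bar\rho(\kappa_i)$, which is also the line fixed by $\bar\rho(y_i)$. The matrices $A_1,A_2$ do not commute, so $H_0(P;\mathfrak g)=0$ and $\dim H_1(P;\mathfrak g)=3$. The differentials of $\tr A_1$, $\tr A_2$, $\tr A_1A_2$ are independent. Indeed, the first two are independent, and conjugating $A_2$ alone in a direction $v\in\mathfrak g$ preserves them while changing the third at the rate $\tr v(A_2A_1-A_1A_2)$. Dually, the classes $y_i\otimes v_i$ form a basis of $H_1(P;\mathfrak g)$.

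As bases of twisted homology we use the tensor products with $v_i$ of the following classes: $y_i$ and $y_i\times f$ for $P\times S^1$; a point, $y_i$, $f$ and $y_i\times f$ for $\partial V_i$; a point and $\kappa_i$ for $V_i$. For real homology we use fixed standard bases.

Since $f$ acts trivially, the based complexes of $P\times S^1$ and $\partial V_i$ are each the direct sum of a based complex and its shift. Their torsions are therefore universal signs. Up to a universal sign, the torsion of $V_i$ is
\[
\det\bigl(\operatorname{Ad}\bar\rho(\kappa_i)-1\mid v_i^\perp\bigr)^{-1}=\bigl(4-\tr^2\bar\rho(\kappa_i)\bigr)^{-1},
\]
which is positive by Lemma~\ref{triangle}.

Consider the maps $\bigoplus H_*(\partial V_i)\to H_*(P\times S^1)\oplus\bigoplus H_*(V_i)$. With coefficients in $\mathfrak g$, they match the chosen bases in degrees $0$ and $2$. In degree $1$ they are given by $y_i\otimes v_i\mapsto(y_i,-q_i\kappa_i)\otimes v_i$ and $f\otimes v_i\mapsto(0,p_i\kappa_i)\otimes v_i$. Here $f\otimes v_i$ vanishes in $P\times S^1$ because $H_0(P;\mathfrak g)=0$. The determinant is $\pm p_1p_2p_3$, so $H_*(Y;\mathfrak g)=0$.

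With real coefficients, only the map in degree $1$ depends on $Y$. Its determinant is $\pm(q_1p_2p_3+p_1q_2p_3+p_1p_2q_3)=\mp p_1p_2p_3\,e(Y)$. All the signs here are universal, so the lemma follows from \eqref{MV}.
\QED{Lemma~\ref{torsion}}

\PROOF{Proposition~\ref{crossing}}
The character $\xi$ is real by Lemma~\ref{triangle}. Let $W(m)$ be the handlebody obtained by filling $W$ along $\gamma_m$, so that $Y=H\cup_\Sigma W(m)$. The hypersurface $\tX_m=\{t_m=0\}$ in $\tX_W$ consists of two copies of the manifold associated with the free group $\pi_1(W(m))=\langle\mu\rangle*F_{g-1}$, according as $x_m=2$ or $-2$. It carries a form $\omega_m$ defined in the same way as $\omega_H$. Along $\tX_m$ we have
\begin{equation}
\label{residue}
\omega_W=\omega_m\wedge\frac{dt_m}{x_m}.
\end{equation}

\begin{claim}
\label{Jacobian}
There is a unique point $\tilde\xi\in Z$ over $\xi$, and $\tX_H$ and $\tX_m$ are transverse at $\tilde\xi$. The Jacobian $J=\omega_H\wedge\omega_m/\omega_\Sigma$ at $\tilde\xi$ has the sign of $m\,e(Y)$, up to a sign independent of $\xi$ and $m$.
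\end{claim}

If $\xi$ is reducible, the forms in Claim~\ref{Jacobian} are first divided by the powers, given in Lemma~\ref{orders}, of a real local equation of the divisor $s=0$.

\medskip
\PROOF{Claim~\ref{Jacobian}}
First let $\xi$ be irreducible. The tangent spaces of $\tX_H$, $\tX_m$, $\tX_\Sigma$ are the first cohomology groups of $H$, $W(m)$, $\Sigma$ with coefficients in $\mathfrak g$, and their other twisted cohomology groups vanish. Transversality is equivalent to $H_*(Y;\mathfrak g)=0$.

By construction, $\omega_H$, $\omega_m$, $\omega_\Sigma$ are the volume forms induced on $H^1$ by the cellular complexes $\mathfrak g\to\mathfrak g^g$ and $\mathfrak g\to\mathfrak g^{2g}\to\mathfrak g$. Thus, for bases dual to bases of unit volume, the torsions of $H$, $W(m)$, $\Sigma$ are fixed signs. Formula \eqref{MV} then gives
\[
\tau(Y,\bar\rho)=\pm J^{\pm1}\sign\det\bigl(H_1(\Sigma;\R)\to H_1(H;\R)\oplus H_1(W(m);\R)\bigr),
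\]
where the two signs $\pm$ are independent of $\xi$ and $m$. In the bases given by our generators, $m$ enters the last matrix only through the substitution $\lambda=-m\mu$. So the determinant is an affine function of $m$. Its absolute value is $|H_1(K(m))|=|m|$ for every nonzero integer $m$, and hence it is a fixed sign times $m$. Lemma~\ref{torsion} now proves the claim in this case.

Next let $\xi$ be reducible. By Lemma~\ref{triangle}, every non-abelian representation with character $\xi$ factors projectively through the two-generator group $\pi_1(Y)/\langle f\rangle$. Hence $H^1(G;\C_{\chi^{\pm1}})$ are $1$--dimensional, and $\tilde\xi$ is unique.

Let $\hX_H,\hX_m,\hX_\Sigma$ be the manifolds of representations with $\rho(\mu)$ diagonal, $z\ne\pm2$ and $\mathbf b\ne0$, modulo diagonal conjugation. These representations have trivial centralizer in $PSL_2(\C)$, so the forms $\omega$ are defined and nowhere vanishing on the three manifolds. Let $\rho$ be the upper triangular representation corresponding to $\tilde\xi$. The preceding argument applies to $\rho$ without change. Thus $\hX_H$ and $\hX_m$ are transverse at $\rho$, and their Jacobian $\widehat J$ is real with the required sign. It remains to prove that $J=\widehat J$.

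Near $\tilde\xi$, each $\tX$ is the blow-up of the corresponding $\hX$ along the submanifold of upper triangular representations. For $H$, $W(m)$, $\Sigma$ these centers have dimensions $2g-2$, $2g-2$, $4g-3$. Choose a chart of $\hX_\Sigma$ at $\rho$ in which the center is linear, and translate $\hX_H$ by a small generic vector parallel to that center. Since $2(2g-2)<4g-3$, the translated center of $\hX_H$ misses the center of $\hX_m$. The transverse intersection point persists, and now lies off the center of $\hX_\Sigma$.

The translation lifts to the blow-up, and so does the new intersection point. At that point the Jacobians before and after blowing up agree, since the blow-up is a local isomorphism there and $2(g-2)=2g-4$. As the vector tends to zero, the lifted point tends to $\tilde\xi$, by properness and the uniqueness of $\tilde\xi$. Hence $J=\widehat J$ by continuity. In particular $J\ne0$, which gives transversality at $\tilde\xi$.
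\QED{Claim~\ref{Jacobian}}

By Claim~\ref{Jacobian}, the intersection $Z$ is transverse near $\tilde\xi$, and $t_m$ is a local coordinate on it. Since $t_m$ is a function on $X$, the proper map $Z\to X$ is an isomorphism over a neighborhood of $\xi$. By \eqref{residue}, the intersection orientation of $Z(\R)$ at $\tilde\xi$ is a fixed sign times that given by $J\,dt_m/x_m$. This is the orientation in the statement.
\QED{Proposition~\ref{crossing}}

\section{Ideal points for a knot with two Seifert surgeries}
\label{section:ideal}

From now on $m$ and $m'$ are small Seifert slopes for $K$, and $k$ is an integer with $m<k<m'$. By Proposition~\ref{bdryslope}, neither $m$ nor $m'$ is a boundary slope. The exterior $E$ may contain closed essential surfaces, and the first lemma controls the ideal points which detect them.

\begin{lemma}
\label{closed}
Let $p$ be an ideal point of a curve in $X$ at which $z$ and $t_k$ are finite. Then $m'-m=2$ and $t_k(p)=0$.
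\end{lemma}

\PROOF{Lemma~\ref{closed}}
Consider the action of $G$ on the tree $\mathcal T$ in Proposition~\ref{CS}. The element $\mu$ fixes a vertex, since $z$ is finite. By \eqref{identities}, $x_k$ is finite at $p$. So by \eqref{deft}, each lattice preserved by $\mu$ is preserved by $\gamma_k$, and hence by $\pi_1(\partial E)$. If $t_k(p)\neq0$, we can solve \eqref{deft} for $\rho(\mu)$ over the valuation ring. Then each lattice preserved by $\gamma_k$ is also preserved by $\pi_1(\partial E)$.

Among the closed dual surfaces choose one, $S=\bigcup S_i$, which minimizes the pair $\bigl(\sum(2-\chi(S_i))^2,\,|S|\bigr)$ lexicographically. By Proposition~\ref{CS}(3), the components of any such minimizer are incompressible and not boundary-parallel. They compress in $K(m)$ and $K(m')$. Proposition~\ref{annulus} gives an annulus $A$ joining a component of $S$ to a slope $\gamma$ on $\partial E$ at distance one from both $m$ and $m'$. Thus either $\gamma=\mu$, or $m'-m=2$ and $\gamma=\gamma_k$. After removing inessential circles of $A\cap S$ and passing to a subannulus, we may assume that $A$ joins $\partial E$ to a component $S_1$ and has interior disjoint from $S$.

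Suppose that the conclusion of the lemma fails. By the first paragraph, every edge of $\mathcal T$ fixed by $\gamma$ is then fixed by $\pi_1(\partial E)$. Let $V$ be a regular neighborhood of $S_1\cup A\cup\partial E$ on the side of $S_1$ containing $\partial E$. Then $\partial V=S_1\cup S_1'\cup\partial E$, where $S_1'\cong S_1$. The manifold $V$ is obtained from $S_1\times[0,1]$ by drilling out a curve in $S_1\times\{\frac12\}$ whose surface framing is $\gamma$.

Take base points along $A$. The group $\pi_1(S_1)$ fixes the edge $\varepsilon$ of $\mathcal T$ corresponding to $S_1$, and it contains $\gamma$. So $\pi_1(\partial E)$ fixes $\varepsilon$. These two groups generate $\pi_1(V)$, which therefore fixes $\varepsilon$ and both of its endpoints.

All components of $S$ separate $E$. An equivariant map with dual surface $S$ thus amounts to an incidence-preserving assignment of a vertex of $\mathcal T$ to each component of $E-S$, and of an edge to each component of $S$, each fixed by the corresponding fundamental group. We can transfer $V$ to the region on the other side of $S_1$ and assign $\varepsilon$ to $S_1'$. Hence $(S-S_1)\cup S_1'$ is a dual surface. It is also a minimizer, so $S_1'$ is incompressible in $E$.

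Since $\Delta(\gamma,m)=1$, filling $V$ along $m$ gives $S_1\times[0,1]$. Thus $K(m)$ is the union of this product and the two components of $E-\operatorname{int}V$ bounded by $S_1$ and $S_1'$. Both have incompressible boundary, so $S_1$ is incompressible in $K(m)$. This is a contradiction.
\QED{Lemma~\ref{closed}}

\begin{corollary}
\label{dimension}
The set $X-t_k^{-1}(0)$ has dimension at most $1$. If $m'-m\ge3$, then so does $X$.
\end{corollary}

\PROOF{Corollary~\ref{dimension}}
The image of $X$ in the character variety of $\partial E$ has dimension at most $1$ \cite[Section~2]{CCGLS}. Hence the image of $(z,x_k,t_k)$ is not dense in the irreducible surface $x_k^2-(z^2-4)t_k^2=4$. So a generic point of a component of dimension at least $2$ lies on a curve along which $z$ and $t_k$ are constant. Apply Lemma~\ref{closed} to an ideal point of this curve.
\QED{Corollary~\ref{dimension}}

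We next define functions which record how a real arc crosses the zeros of $t_j$.

\begin{definition}
\label{psi}
Let $\xi\in X(\R)$ with $t_j(\xi)\ne0$. If $|z|<2$, write $M=e^{i\alpha}$ with $0<\alpha<\pi$, and write $u_j=e^{i\theta_j}$ with $\theta_j=\theta_0+j\alpha\in\R$. Then $\psi_j(\xi)$ is the fractional part of $\theta_j/\pi$. If $|z|\ge2$, put $\psi_j(\xi)=0$ when $x_jt_j>0$, and $\psi_j(\xi)=1$ when $x_jt_j<0$.

We also put $\psi_\mu=0$, $\alpha/\pi$, or $1$ according as $z\ge2$, $|z|<2$, or $z\le-2$.
\end{definition}

For $|z|<2$ we have $\cot\pi\psi_j=x_j/(t_j\sqrt{4-z^2})$. Therefore $\psi_j$ is continuous on $X(\R)-t_j^{-1}(0)$. As $t_j\to0$ with $z$ bounded, $\psi_j$ tends to $0$ on the side $x_jt_j>0$, and to $1$ on the side $x_jt_j<0$.

A real point of a smooth real curve has two real half-branches, which we call its \textit{ends}.

\begin{lemma}
\label{types}
Each ideal point $p$ of a curve in $X$ has one of the following types.
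\begin{enumerate}
\item[(I)] $z$ is finite at $p$, $t_k(p)=0$, and $t_m(p)\,t_{m'}(p)=-1$ with both factors finite.
\item[(II)] $z$ is finite at $p$, and all $t_j$ have poles of the same order. If $p$ is real, then $|z(p)|\ge2$, and $\psi_{j+1}-\psi_j\to0$ along each end for all $j$.
\item[(III)] $z$ has a pole of order $q\ge1$, and $p$ detects a boundary slope $\beta\in\frac1q\Z-\{m,m'\}$. We have
\[
\ord_pt_j\ge q-q|j-\beta|,
\]
with equality for $j\ne\beta$. If $p$ is real and $j\neq\beta$, then $x_jt_j$ has the sign of $(j-\beta)z$ along each end.
\end{enumerate}
\end{lemma}

\PROOF{Lemma~\ref{types}}
If $z$ and $t_k$ are finite, then Lemma~\ref{closed} and \eqref{identities} give (I).

Suppose that $z$ is finite and $t_k$ has a pole. The ratios $t_{j\pm1}/t_j$ have sum $z$ and product $1-t_j^{-2}$. So if $t_j$ has a pole, they tend to the two roots of $w^2-z(p)w+1$. By induction all $t_j$ have poles of the same order.

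If $p$ is real, these roots are real. Hence $|z(p)|\ge2$, and $t_{j+1}/t_j$ has the sign of $z$ near $p$. On an end lying in $\{|z|\ge2\}$ the peripheral eigenvalues are real, so $x_{j+1}/x_j$ also has the sign of $z$, and $\psi_{j+1}=\psi_j$. On an end lying in $\{|z|<2\}$ there are two possibilities. Either $\alpha\to0$, and $\sin\theta_j$ and $\sin(\theta_j+\alpha)$ have the same sign; or $\alpha\to\pi$, and $\sin\theta_j$ and $\sin(\theta_j+\alpha-\pi)$ have the same sign. In both cases $\psi_{j+1}-\psi_j\to0$. This gives (II).

Finally suppose that $z$ has a pole of order $q$. Then the eigenvalues $M$ and $u_j$ are meromorphic near $p$, and we choose $M$ to have a pole. Define $\beta$ by $\ord_pu_0=q\beta$, so that $\ord_pu_j=q(\beta-j)$. By Proposition~\ref{CS}(1), $\beta$ is a boundary slope, and hence $\beta\ne m,m'$. The other assertions of (III) follow from
\[
t_j=\frac{u_j-u_j^{-1}}{M-M^{-1}},\qquad x_jt_j=\frac{u_j^2-u_j^{-2}}{M-M^{-1}}.
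\]
\QED{Lemma~\ref{types}}

\section{Surgeries between two Seifert surgeries}
\label{section:between}

\begin{definition}
Two small Seifert slopes $m,m'$ are \textit{coherent} if one of $K(m)$, $K(m')$ is a lens space, or if $m\,e(K(m))$ and $m'e(K(m'))$ have the same sign.
\end{definition}

We first prove the conclusions of Theorem~\ref{main} for coherent slopes. We then show that coherence is automatic in the remaining cases of that theorem. Both steps use the following identity.

Let $U$ be one of the sets of dimension at most $1$ in Corollary~\ref{dimension}. Let $\widetilde C$ be the disjoint union of the smooth projective models of its $1$--dimensional components. Complex conjugation acts on $\widetilde C$. For a point $p$ on the model of a component $C$, put $n(p)=n_C$.

Let $\Phi$ be a rational function on $\widetilde C$ which is nonzero on each component. Let $h$ be a locally constant function on the complement of a finite set in $\widetilde C(\R)$. For an end $\eta$ of a real point $p$, let $\nu(\eta)$ be the multiplicity of $\Xi$ on $\eta$, oriented towards $p$. By Lemma~\ref{multiplicity}, $|\nu(\eta)|\le n(p)$. Put
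\[
D_p=n(p)\ord_p\Phi,\qquad R_p=\sum_{\eta}\nu(\eta)\,h(\eta),
\]
where $\eta$ runs over the two ends of $p$; put $R_p=0$ if $p$ is not real. Both numbers vanish for all but finitely many $p$.

The $D_p$ have sum zero, because a principal divisor has degree zero. The $R_p$ have sum zero, because the two extremities of an arc on which $h$ and the multiplicity are constant contribute opposite amounts. Hence
\begin{equation}
\label{balance}
\sum_{p\in\widetilde C}(R_p-D_p)=0 .
\end{equation}

In our applications $\Phi$ and $h$ are pulled back from $U$ and $U(\R)$. Call $\xi\in U$ \textit{neutral} if $\Phi$ is finite and nonzero at $\xi$ and, in case $\xi$ is real, $h$ is constant near $\xi$. Since $\Xi$ is a cycle, the points of $\widetilde C$ over a neutral character contribute zero in total to \eqref{balance}. We discard them from the sum.

\begin{theorem}
\label{real}
Let $K$ be a nontrivial knot with coherent small Seifert slopes $m,m'$, where $m'-m\ge2$.
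\begin{enumerate}
\item For each integer $k$ with $m<k<m'$, every irreducible character which is isolated in $t_k^{-1}(0)$ is real. In particular, $K(k)$ is not hyperbolic.
\item Every strongly detected boundary slope in $(m,m')$ equals $m+\frac1q$ or $m'-\frac1q$ for some positive integer $q$.
\end{enumerate}
\end{theorem}

\PROOF{Theorem~\ref{real}}
By Proposition~\ref{crossing} and coherence, after replacing $\Xi$ by $-\Xi$ if necessary, $x_mt_m$ increases along $\Xi$ at each zero of $t_m$, and $x_{m'}t_{m'}$ increases along $\Xi$ at each zero of $t_{m'}$. Fix $k$ with $m<k<m'$, and put $a=k-m$, $b=m'-k$. We apply \eqref{balance} with $U=X-t_k^{-1}(0)$ and
\[
\Phi=\frac{t_m^{\,b}\;t_{m'}^{\,a}}{t_k^{\,a+b}},\qquad
h=b\,\psi_m+a\,\psi_{m'}-(a+b)\,\psi_k .
\]
The functions $t_m$ and $t_{m'}$ have isolated zeros, so $\Phi$ is nonzero on each component. Since $b\theta_m+a\theta_{m'}=(a+b)\theta_k$, the continuous function $h$ takes integer values, and is locally constant. Thus every character with $t_mt_kt_{m'}\ne0$ is neutral.

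\begin{claim}
\label{local}
At every remaining point $p\in\widetilde C$ we have $R_p\ge D_p$. The inequality is strict if $p$ lies over a non-real zero of $t_k$ in $X$. It is also strict if $p$ has type {\rm(III)} with $m<\beta<m'$, unless $q(\beta-m)=1$ or $q(m'-\beta)=1$.
\end{claim}

\PROOF{Claim~\ref{local}}

\textit{Case 1. $p$ lies over a zero of $t_mt_{m'}$ in $X$.}

By Proposition~\ref{crossing}, $p$ is real, $n(p)=1$, and $\Xi$ passes through $p$ with multiplicity one. Let $\delta,\delta'\in\{0,1\}$ and $o\ge0$ be the orders of $t_m$, $t_{m'}$ and $t_k$ at $p$. Then $D_p=b\delta+a\delta'-(a+b)o$. As we pass through $p$ along $\Xi$, the function $\psi_m$ drops by $\delta$ and $\psi_{m'}$ drops by $\delta'$. The function $\psi_k$ drops by at most $1$, and is continuous if $o=0$. Since $R_p$ is the drop of $h$, we obtain $R_p\ge D_p$.

\textit{Case 2. $p$ lies over any other zero of $t_k$ in $X$, or has type {\rm(I)}.}

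Let $o=\ord_pt_k\ge1$. Then $D_p=-n(p)(a+b)o<0$. If $p$ is not real, $R_p=0>D_p$. Suppose that $p$ is real. The function $b\psi_m+a\psi_{m'}$ has a single limit $c\in[0,a+b]$ at $p$. On each end, $h=c$ or $h=c-(a+b)$ according to the sign of $x_kt_k$. If $o=1$, both values occur, so $|R_p|\le n(p)(a+b)$. If $o\ge2$, then $|R_p|\le 2n(p)(a+b)$. In either case $R_p\ge D_p$.

\textit{Case 3. $p$ has type {\rm(II)}.}

Here $\ord_p\Phi=0$, and $h=0$ on the ends of $p$. So $R_p=D_p=0$.

\textit{Case 4. $p$ has type {\rm(III)}.}

By Lemma~\ref{types},
\[
\ord_p\Phi\le-q\bigl(b\,|m-\beta|+a\,|m'-\beta|-(a+b)|k-\beta|\bigr).
\]
On each end, $\psi_j$ takes one of the values $0,1$ for all $j<\beta$, and the other value for all $j>\beta$. This gives the following bounds.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|}
\hline
\text{position of }\beta&\text{upper bound for }\ord_p\Phi&\text{upper bound for }|h|\\
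\hline
\beta<m\ \text{ or }\ \beta>m'&0&0\\
m<\beta<k&-2b\,q(\beta-m)&b\\
\beta=k&-2ab\,q&\max(a,b)\\
k<\beta<m'&-2a\,q(m'-\beta)&a\\
\hline
\end{array}
\]
In the last three rows $q(\beta-m)$ and $q(m'-\beta)$ are positive integers. Since $p$ has at most two ends, $R_p\ge-2n(p)\max|h|\ge D_p$. Equality in the second row forces $q(\beta-m)=1$, and equality in the fourth forces $q(m'-\beta)=1$. Equality in the third forces $q\min(a,b)=1$, which is one of these two conditions.
\QED{Claim~\ref{local}}

By \eqref{balance}, none of the inequalities in Claim~\ref{local} is strict.

(1) Let $\xi$ be an irreducible character which is isolated in $t_k^{-1}(0)$. Every component of $Z$ has positive dimension, so $\xi$ lies on a curve in $X$, and $t_k$ does not vanish identically on this curve. Hence some point of $\widetilde C$ lies over $\xi$, and $\xi$ is real by Claim~\ref{local}.

Suppose that $K(k)$ is hyperbolic. A lift of its holonomy representation to $SL_2(\C)$ gives an irreducible character in $t_k^{-1}(0)$, which is isolated there by Weil's local rigidity theorem. This character is not real, since an irreducible group with real traces preserves a point or a plane in $\mathbb H^3$. This is a contradiction.

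(2) Let $\beta\in(m,m')$ be strongly detected by an ideal point $p$ of a curve $C\subset X$. Since $\beta$ is not the meridian, $p$ has type (III). If $\beta=m+1$, there is nothing to prove. Otherwise take $k=m+1$. Since $k\ne\beta$, Lemma~\ref{types} shows that $t_k$ does not vanish identically on $C$. So $p\in\widetilde C$, and Claim~\ref{local} gives $\beta=m+\frac1q$ or $\beta=m'-\frac1q$.
\QED{Theorem~\ref{real}}

On a torus knot $T_{p,q}$, small Seifert slopes $m\le pq-2$ and $m'\ge pq+2$ are never coherent. Hyperbolic knots behave differently.

\begin{proposition}
\label{distance3}
If $K$ is hyperbolic, then any two small Seifert slopes with $m'-m\ge3$ are coherent.
\end{proposition}

\PROOF{Proposition~\ref{distance3}}
Suppose that they are not coherent, and put $d=m'-m$. By Proposition~\ref{crossing} we may assume that, along $\Xi$, the function $x_{m'}t_{m'}$ increases at each zero of $t_{m'}$, while $x_mt_m$ decreases at each zero of $t_m$.

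A discrete faithful character of $G$ is not real and satisfies $z=\pm2$. It lies on a curve on which $z$ is not constant \cite[Proposition~1.1.1]{CGLS}. By the open mapping theorem, there is an open interval of values $z_0\in(-2,2)$ taken by $z$ at non-real characters. Choose such a $z_0$ generically. We apply \eqref{balance} with $U=X$ and
\[
\Phi=\frac{t_m\,t_{m'}}{(z-z_0)^{d-2}},\qquad
h=\psi_{m'}-\psi_m-d\,\psi_\mu+(d-2)\,\mathbf 1_{\{z<z_0\}}+1 .
\]
Since $\theta_{m'}-\theta_m=d\alpha$, the function $h$ takes integer values. Every character with $t_mt_{m'}(z-z_0)\ne0$ is neutral. We check the other points.

At a zero of $t_mt_{m'}$ we have $R_p=D_p=\delta+\delta'$, in the notation of Case~1 above.

At a zero of $z-z_0$ we have $D_p=-n(p)(d-2)<0$. If $p$ is real, then $\Xi$ passes through $p$ with constant multiplicity and $h$ jumps by $d-2$, so $R_p\ge D_p$. If $p$ is not real, then $R_p>D_p$.

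There are no ideal points of type (I), by Lemma~\ref{closed}. On an end at any other ideal point, $z$ has a limit in $[2,\infty]$ or in $[-\infty,-2]$. Accordingly, $h$ is the limit of $\psi_{m'}-\psi_m+1$ or of $\psi_{m'}-\psi_m-1$. At a point of type (II), this gives $|h|=1$, while $\ord_p\Phi\le-2$. At a point of type (III),
\[
\ord_p\Phi=q\bigl(d-|m-\beta|-|m'-\beta|\bigr).
\]
If $m<\beta<m'$, this order is zero, and $h=0$ on both ends. Otherwise the order is at most $-2$, and $|h|=1$. So $R_p\ge D_p$ at every ideal point.

Thus every term left in \eqref{balance} is nonnegative, and the term of a non-real zero of $z-z_0$ is positive. This is a contradiction.
\QED{Proposition~\ref{distance3}}

\begin{proposition}
\label{distance2}
Let $m$ and $m'=m+2$ be small Seifert slopes for a nontrivial knot $K$. If they are not coherent, then $mm'>0$ and $K$ is an L--space knot.
\end{proposition}

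\PROOF{Proposition~\ref{distance2}}
Suppose that $(m,m')=(-1,1)$. The Casson invariants of $K(1)$ and $K(-1)$ are negatives of each other. The Casson invariant of a Seifert fibered homology sphere with three exceptional fibers is nonzero, and its sign is a universal sign times that of the Euler number \cite{FS}. Hence $e(K(1))$ and $e(K(-1))$ have opposite signs, and the slopes are coherent. So $mm'>0$. Taking the mirror image if necessary, we assume that $m>0$.

Let $Y$ be a Seifert fibered rational homology sphere over $S^2$, oriented as the boundary of a negative definite plumbing. Then $HF_{\mathrm{red}}(-Y)$ is supported in even degrees \cite[Corollary~1.4]{OS1}, and by duality $HF_{\mathrm{red}}(Y)$ is supported in odd degrees. Since $e(K(m))$ and $e(K(m'))$ have opposite signs, $HF_{\mathrm{red}}(K(m))$ and $HF_{\mathrm{red}}(K(m'))$ are supported in opposite parities.

Let $A^{\mathrm{red}}$ be the reduced Floer homology of a sufficiently large positive integral surgery on $K$. By the mapping cone formula \cite{OS2}, in the form given in \cite{Ga}, $A^{\mathrm{red}}$ is a direct summand of $HF_{\mathrm{red}}(K(j))$ as a $\Z/2$--graded vector space for every integer $j>0$. Taking $j=m$ and $j=m'$, we get $A^{\mathrm{red}}=0$. Thus $K$ is an L--space knot.
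\QED{Proposition~\ref{distance2}}

\PROOF{Theorem~\ref{main} and Corollary~\ref{zero}}
Under the assumptions of either statement, $m$ and $m'$ are coherent, by hypothesis or by Propositions~\ref{distance3} and \ref{distance2}. So Theorem~\ref{real} applies. For the last assertion of the corollary, note that the set of small Seifert slopes of an amphicheiral knot is symmetric about $0$.
\QED{Theorem~\ref{main} and Corollary~\ref{zero}}

A negative answer to the following question would remove the extra assumption from Theorem~\ref{main}.

\begin{question}
\label{open}
Is there a hyperbolic L--space knot with small Seifert slopes $m$ and $m+2$ which are not coherent?
\end{question}

\end{document}
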